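# The general solution of the q-deformed KP and mKP hierarchies with self-consistent sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dressing method with a Fredholm equation on a growing time interval is given for the q-deformed KP and modified KP hierarchies with $N$ self-consistent sources. Its data are a source-free solution and $2N$ functions of two variables. The method is shown to be complete. Every solution that is a formal power series in the times comes from exactly one set of normalized data. The same holds globally for every smooth solution on which the source flow can be separated from the isospectral flow. The gauge transformation between the two hierarchies is shown to be surjective. We give explicit nonsingular solutions with one source that are not of finite Wronskian type, and solutions that have no limit as $q\to1$.

## 1. Introduction

A q-deformed hierarchy arises when the derivative in a Lax operator is replaced by the q-derivative. Much of the classical theory carries over. Tau functions are known for the q-KP and q-mKP hierarchies [1–3], as are determinant formulas for their iterated gauge transformations [4, 5].

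Soliton equations with self-consistent sources go back to Mel'nikov [6]. The q-KP hierarchy with self-consistent sources (q-KPHSCS) was introduced in [7]. Lin, Peng and Mañas [8] constructed its modified version (q-mKPHSCS) and a gauge transformation from the first hierarchy to the second. By varying $N$ constants in a dressing operator of order $N$, they obtained Wronskian solutions of both. They also asked whether there are solutions that do not survive the classical limit.

For the classical and discrete equations, solutions on arbitrary backgrounds have been obtained by binary Darboux transformations [9–11]. The most general construction known to us is that of Chvartatskyi, Dimakis and Müller-Hoissen [11], who also invert their transformation on a class of solutions. These works use determinants of finite size, in which the sources enter through finitely many functions of one time variable. However, the sources obey no evolution equation in the modified time, so a general solution contains $2N$ arbitrary functions of *two* variables. To our knowledge, no formula has been shown to give all solutions, even for $q=1$.

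In this paper we give such a formula and prove that it is complete. The modified flow is the sum of a $t_k$-flow and a squared eigenfunction flow with time $\sigma$. We attach $N$ eigenfunctions and $N$ adjoint eigenfunctions to each instant $s\in[0,\sigma]$ and dress with all of them at once. Conversely, we recover these data from an arbitrary solution by solving linear equations.

Several ingredients are known. Squared eigenfunction flows and potentials, and their behaviour under gauge and Darboux transformations, were developed by Oevel and his collaborators [12]. Aratyn, Nissimov and Pacheva [13] related these flows to the two-component KP hierarchy. A separate time for the source flow was used in [14] to derive bilinear identities. Dressing by integral equations is due to Zakharov and Shabat [15]. For equations without sources, see also Rybkin's continuous binary Darboux transformation [16] and the Fredholm determinant solutions in [17]. Our proof that the determinant does not vanish uses an idea from Gohberg–Krein factorization [18]. The main new statements are the completeness results, Propositions 2 and 4.

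Section 2 fixes the setting. The dressing is constructed in Section 3, and its completeness is proved in Section 4. Section 5 treats the gauge transformation and the q-mKPHSCS. Section 6 contains explicit solutions and answers the question of [8]. Conclusions are given in Section 7.

## 2. The q-KP and q-mKP hierarchies with self-consistent sources

Let $q>0$, $\theta(g)(x)=g(qx)$ and $\partial=\partial_q=\frac{1}{(q-1)x}(\theta-1)$. The variable $x$ runs over one of two sets $X$:

* $X=\mathbb R$, with base point $x_*=0$ and functions smooth in $x$. Here $q=1$ is allowed, with $\partial=d/dx$.
* $X=q^{\mathbb Z}x_*$, with $x_*>0$, $q\ne1$ and arbitrary functions of $x$.

The equations do not couple different lattices, so the second case covers solutions on $x>0$ that are singular at $0$.

The times are $t=(t_n)_{n\in\mathcal T}$, where $\mathcal T$ is any finite set of positive integers containing a fixed $k$. We call $(x,t)=(x_*,0)$ the *origin*. Two classes of complex-valued functions are treated in parallel.

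* *Smooth* functions are defined for $t$ in an open ball $U$ centred at $0$, possibly the whole space. The further variables $\sigma,s,s'$ lie in $[0,T]$.
* *Formal* functions are power series in all variables other than $x$. Their coefficients lie in the ring $R$ of functions on $X$ described above, or in $R=\mathbb C[[x]]$ with $x_*=0$.

Operators are multiplied by the rule $\partial g=\theta(g)\partial+\partial(g)$, and $P(g)$ denotes the action of $P$ on $g$. The subscripts $+$ and $-$ select the nonnegative and negative powers of $\partial$. For a difference operator $P=\sum_{j\ge0}p_j\partial^j$, put $P^*=\sum(\partial^*)^jp_j$ with $\partial^*=-\partial\theta^{-1}$. Iterating $b\partial=\partial\circ\theta^{-1}(b)+\partial^*(b)$ gives
$$(\partial^{-1}bP)_-=\partial^{-1}P^*(b).\tag{2.1}$$
Hence $J_P(b,a):=(\partial^{-1}bP)_+(a)$ satisfies
$$\partial(J_P(b,a))=bP(a)-P^*(b)a,\qquad J_{PQ}(b,a)=J_P(b,Q(a))+J_Q(P^*(b),a).\tag{2.2}$$
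If $\partial(V)=ba$, then
$$\partial^{-1}ba\,\partial^{-1}=V\partial^{-1}-\partial^{-1}\theta(V),\tag{2.3}$$
$$(Pg\partial^{-1}b)_-=P(g)\partial^{-1}b,\qquad (Pg\partial^{-1}b)_+(a)=P(gV)-P(g)V.\tag{2.4}$$
Formula (2.3) is the product rule multiplied on both sides by $\partial^{-1}$. For (2.4), write $Pg=Q\partial+P(g)$ with a difference operator $Q$.

Let $\phi$ be a row and $\psi$ a column of $N$ functions, and put
$$L=u\partial+u_0+u_1\partial^{-1}+\cdots,\qquad B_n=(L^n)_+,\qquad M=\phi\partial^{-1}\psi .$$
The q-KPHSCS, in the times $\tau$ and $t_n$ with $n\ne k$, is
$$L_{t_n}=[B_n,L],\qquad \phi_{t_n}=B_n(\phi),\qquad \psi_{t_n}=-B_n^*(\psi),\tag{2.5a}$$
$$L_\tau=[B_k+M,L].\tag{2.5b}$$
The coefficient $u$ is independent of the times. It equals $1$ in [7, 8], but Section 5 needs it to be arbitrary.

For the q-mKPHSCS, take $\widetilde L=\widetilde u\partial+\widetilde u_0+\cdots$, $\widetilde B_n=(\widetilde L^n)_{\ge1}$ and $\widetilde M=\widetilde\phi\partial^{-1}\widetilde\psi\partial$. The equations are
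$$\widetilde L_{t_n}=[\widetilde B_n,\widetilde L],\qquad \widetilde\phi_{t_n}=\widetilde B_n(\widetilde\phi),\qquad \widetilde\psi_{t_n}=-(\partial\widetilde B_n\partial^{-1})^*(\widetilde\psi),\tag{2.6a}$$
$$\widetilde L_\tau=[\widetilde B_k+\widetilde M,\widetilde L].\tag{2.6b}$$
For $\mathcal T=\{2,3\}$, the choices $k=3$ and $k=2$ lead to the equations of the first and second type in [8].

As usual, the Lax equations imply $B_{n,t_m}-B_{m,t_n}+[B_n,B_m]=0$, and the flows (2.5a) commute. From (2.1), (2.4) and (2.5a),
$$M_{t_n}=[B_n,M]_-,\qquad [M,L^n]_+=[M,B_n]_+ .\tag{2.7}$$
The same statements hold for (2.6a), with the projections $\le0$ and $\ge1$ in place of $-$ and $+$.

The **split q-KP system** consists of (2.5a) for all $n\in\mathcal T$, including $k$, and
$$L_\sigma=[M,L].\tag{2.8}$$
The split q-mKP system is defined in the same way, with $\widetilde L_\sigma=[\widetilde M,\widetilde L]$. Setting $t_k=\sigma=\tau$ in a solution of a split system gives a solution of (2.5) or (2.6).

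**Lemma 1.** *Every formal solution of (2.5) or (2.6) is the restriction of exactly one formal solution of the split system.*

**Proof.** Extend the given solution as a power series in a new variable $y$ by
$$L_y=[B_k,L],\qquad \phi_y=B_k(\phi),\qquad\psi_y=-B_k^*(\psi).$$
Equations (2.5a) persist because the flows commute. Put $\Delta=L_\tau-[B_k+M,L]$. By (2.7) and the Jacobi identity,
$$\Delta_y=[B_k,\Delta]+\Big[\sum_{i=0}^{k-1}(L^i\Delta L^{k-1-i})_+,\,L\Big].$$
Since $\Delta$ vanishes at $y=0$, it vanishes identically. The substitution $\tau=\sigma$, $y=t_k-\sigma$ gives a split solution. Any split solution obeys the same $y$-equations, which proves uniqueness. For (2.6), replace $+$ by $\ge1$. ∎

Suppose that $L_{t_n}=[B_n,L]$ for all $n\in\mathcal T$, and write $J_n=J_{B_n}$. An *eigenfunction* $a$ and an *adjoint eigenfunction* $b$ are solutions of $a_{t_n}=B_n(a)$ and $b_{t_n}=-B_n^*(b)$. A *potential* of $(b,a)$ is a function $V$ with
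$$\partial(V)=ba,\qquad V_{t_n}=J_n(b,a).$$

Let $I$ be the right inverse of $\partial$ with $I(g)(x_*)=0$. On a lattice it is a finite sum. On $\mathbb R$, for $q<1$, $q>1$ and $q=1$ respectively, $I(g)$ is
$$(1-q)x\sum_{j\ge0}q^jg(q^jx),\qquad (q-1)x\sum_{j\ge1}q^{-j}g(q^{-j}x),\qquad \int_0^xg .$$
Define
$$\mathcal P(b,F)=I(bF)+\int_0^1\sum_m t_m\,J_m(b,F)(x_*,\nu t)\,d\nu .$$

**Lemma 2.** *Let $b$ be an adjoint eigenfunction, $F$ any function, and $E_n=F_{t_n}-B_n(F)$. Then $V=\mathcal P(b,F)$ satisfies $\partial(V)=bF$ and*
$$V_{t_n}-J_n(b,F)=I(bE_n)+\int_0^1\nu\sum_mt_m\big[J_m(b,E_n)-J_n(b,E_m)\big](x_*,\nu t)\,d\nu.\tag{2.9}$$
*In particular, if $F$ is an eigenfunction, $\mathcal P(b,F)$ is the unique potential of $(b,F)$ that vanishes at the origin.*

**Proof.** By (2.2) and the zero-curvature equations,
$$(bF)_{t_n}=\partial(J_n(b,F))+bE_n,$$
$$J_m(b,F)_{t_n}-J_n(b,F)_{t_m}=J_m(b,E_n)-J_n(b,E_m).$$
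Differentiate $\mathcal P(b,F)$ and insert these relations. The first term of $\mathcal P$ gives $I(bE_n)+J_n-J_n|_{x=x_*}$. The second gives $J_n|_{x=x_*}$ plus the integral in (2.9). Finally, two potentials differ by a quantity independent of $x$ and $t$. ∎

## 3. Fredholm dressing approach for the q-KPHSCS

Let $L^0(x,t)$ solve the source-free equations $L^0_{t_n}=[B_n^0,L^0]$, $n\in\mathcal T$. Let $a(s)$ be a row of $N$ eigenfunctions of $L^0$ and $b(s)$ a column of $N$ adjoint eigenfunctions, depending on a parameter $s$. Let the $N\times N$ matrix $\Omega(s,s')$ be a potential of $(b(s),a(s'))$. None of these data depends on $\sigma$.

We write
$$A\bullet B=\int_0^\sigma A(\,\cdot\,,r)\,B(r,\,\cdot\,)\,dr,\qquad (1\pm A)B=B\pm A\bullet B .$$
Let $D=\det(1-\Omega)$ be the Fredholm determinant on $[0,\sigma]$. If $D$ has no zeros, there is a unique resolvent kernel $\rho$ with
$$\rho=\Omega+\Omega\bullet\rho=\Omega+\rho\bullet\Omega .$$
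In the formal class no condition is needed, because the Neumann series converges in powers of $\sigma$. The functions $\Phi=a+a\bullet\rho$ and $\Psi=b+\theta(\rho)\bullet b$ are the unique solutions of
$$\Phi=a+\Phi\bullet\Omega,\qquad \Psi=b+\theta(\Omega)\bullet\Psi .\tag{3.1}$$
They depend on $\sigma$ as well as on $s$, and $\Phi(\sigma)$ means the value at $s=\sigma$.

**Proposition 1.** *Suppose that $D$ has no zeros, and put $G=1+\Phi\bullet\partial^{-1}b$. Then*
$$L=GL^0G^{-1},\qquad \phi=\Phi(\sigma),\qquad \psi=\Psi(\sigma)\tag{3.2}$$
*solve the split q-KP system, and hence solve (2.5) when $t_k=\sigma=\tau$. Moreover, $\Phi(s)$ and $\Psi(s)$ consist of eigenfunctions and adjoint eigenfunctions of $L$, the kernel $\rho(s,s')$ is a potential of $(\Psi(s),\Phi(s'))$, and*
$$\Phi_\sigma(s)=\phi\,\rho(\sigma,s).\tag{3.3}$$

**Proof.** We begin with the $\sigma$-flow. Applying $\partial$ to $\rho=\Omega+\Omega\bullet\rho$ gives $(1-\theta(\Omega))\partial(\rho)=b\,\Phi$, so
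$$\partial(\rho(s,s'))=\Psi(s)\Phi(s').\tag{3.4}$$
Differentiating (3.1) gives $\Phi_\sigma=\Phi(\sigma)\Omega(\sigma,\cdot)+\Phi_\sigma\bullet\Omega$, whose solution is (3.3). By (2.3) and (3.4),
$$\partial^{-1}\Psi G=\partial^{-1}\Psi+\rho\bullet\partial^{-1}b-\partial^{-1}\theta(\rho)\bullet b=(1+\rho)\partial^{-1}b.\tag{3.5}$$
Therefore
$$G_\sigma=\phi\,\big[\partial^{-1}b(\sigma)+\rho(\sigma,\cdot)\bullet\partial^{-1}b\big]=MG,$$
which proves (2.8). Applying $a\,\bullet$ to (3.5) gives $a\bullet\partial^{-1}\Psi G=G-1$, that is,
$$G^{-1}=1-a\bullet\partial^{-1}\Psi .$$

Now fix $n$ and write $t,B,B^0$ for $t_n,B_n,B^0_n$. Since $B=(GB^0G^{-1})_+$, we have $(GB^0)_+=(BG)_+$. Apply both sides to $a(s)$ and use (2.4):
$$a_t+\Phi\bullet\Omega_t=B(\Phi)-B(\Phi)\bullet\Omega .$$
By (3.1), the left side is $\Phi_t-\Phi_t\bullet\Omega$. Hence $\Phi_t=B(\Phi)$. It follows that
$$BG-GB^0=B(\Phi)\bullet\partial^{-1}b-\Phi\bullet\partial^{-1}B^{0*}(b)=G_t ,$$
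and so $L_t=[B,L]$.

Finally, write (3.5) as $(1-\Omega)\partial^{-1}\Psi G=\partial^{-1}b$ and differentiate in $t$. With $C^0=(\partial^{-1}bB^0)_+$, the result is
$$(1-\Omega)\,\partial^{-1}(\Psi_t+\Psi B)=\Omega_t\bullet\partial^{-1}\Psi+C^0G^{-1}.\tag{3.6}$$
Since $C^0(a)=\Omega_t$, the right side has no negative part. By (2.1), $\Psi_t=-B^*(\Psi)$. Applying the nonnegative part of (3.6) to $\Phi$, and using (2.4) and (3.4), we get
$$(1-\Omega)J_B(\Psi,\Phi)=C^0(\Phi-a\bullet\rho)+C^0(a)\bullet\rho=\Omega_t+\Omega_t\bullet\rho=(1-\Omega)\rho_t .$$
Thus $\rho_t=J_B(\Psi,\Phi)$. ∎

**Remark 1.** The classical formula for varying an endpoint of a Fredholm determinant reads
$$(\log D)_\sigma=-\operatorname{tr}\rho(\sigma,\sigma).\tag{3.7}$$
With (3.4) it gives $\sum_i\phi_i\psi_i=-\partial((\log D)_\sigma)$.

**Remark 2.** The Wronskian dressing of [8] is a case in which $b$ does not depend on $s$. There $h_j=f_j+\alpha_j(\sigma)g_j$, where $f_j,g_j$ are eigenfunctions of $\partial$. Let $S^0$, $h_j^0$ and $\psi_i^0$ be the dressing operator, its kernel functions and the adjoint eigenfunctions of [8] at $\sigma=0$. By [8, Lemma 4], $Y_i=\partial^{-1}\psi_i^0S^0$ is a difference operator of order $<N$ with $Y_i(h_j^0)=\delta_{ij}$. Take $L^0=S^0\partial(S^0)^{-1}$ and
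$$a_j(s)=-\dot\alpha_j(s)S^0(g_j),\qquad b_i=\psi_i^0,\qquad \Omega_{ij}(s,s')=-\dot\alpha_j(s')Y_i(g_j).$$
Then $GS^0$ is a monic difference operator of order $N$. Integrating the first equation of (3.1) over $[0,\sigma]$ shows that it annihilates every $h_j$. It is therefore the Wronskian dressing operator of [8].

## 4. Completeness of the dressing approach

**Proposition 2.** *Let $(L,\phi,\psi)$ be any smooth or formal solution of the split q-KP system, and let $L^0=L|_{\sigma=0}$. There is exactly one pair of families $a(s)$, $b(s)$ of eigenfunctions and adjoint eigenfunctions of $L^0$ with the following property: for $\Omega(s,s')=\mathcal P(b(s),a(s'))$, the determinant $D$ has no zeros and the solution is given by (3.2).*

In the smooth class this holds on all of $X\times U\times[0,T]$, with no smallness or decay assumption. The proof needs a lemma that transports eigenfunctions along the $\sigma$-flow.

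**Lemma 3.** *Let $(L,\phi,\psi)$ solve the split system. Let $g$ be an eigenfunction of $L|_{\sigma=s}$, and let $c(\sigma)$ be a column independent of $x$ and $t$. Then the problem*
$$F_\sigma=\phi\,\big(\mathcal P(\psi,F)+c\big),\qquad F|_{\sigma=s}=g\tag{4.1}$$
*has a unique solution, where $\mathcal P$ is formed with $L$ at time $\sigma$. This solution is an eigenfunction of $L$ for every $\sigma$. If $g$ depends smoothly or formally on $s$, so does $F$.*

**Proof.** In the formal class, Picard iteration converges in powers of $\sigma$ and $s$.

In the smooth class, take an integer $\ell\ge\max\mathcal T$ and a closed ball $U'\subset U$ centred at $0$. Let $X_\ell$ be $[-\ell,\ell]$ or $\{q^mx_*:|m|\le\ell\}$. Consider the Banach space of functions on $X_\ell\times U'$ with continuous derivatives $\partial_x^i\partial_t^\gamma F$ for $i,|\gamma|\le\ell$. On a lattice, no $x$-derivatives are taken.

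The formulas for $I$ show that it is bounded on this space. The value $J_m(\psi,F)(x_*,t)$ involves only $\partial^j(F)(x_*,t)$ with $j<m$. These are multiples of ordinary derivatives at $0$, or combinations of values on the lattice window $X_\ell$. So (4.1) is a linear ordinary differential equation with bounded operator coefficients, smooth in $\sigma$. It has a unique solution on $[0,T]$, smooth in $\sigma$ and $s$. By uniqueness, the solutions for different $\ell$ and $U'$ fit together.

In either class, put $V=\mathcal P(\psi,F)+c$ and $E_n=F_{t_n}-B_n(F)$. By (2.7) and (2.4),
$$B_{n,\sigma}(F)=[M,B_n]_+(F)=\phi J_n(\psi,F)-B_n(\phi V)+B_n(\phi)V .$$
Hence
$$E_{n,\sigma}=(\phi V)_{t_n}-B_{n,\sigma}(F)-B_n(\phi V)=\phi\,\big(V_{t_n}-J_n(\psi,F)\big).$$
By (2.9), this is a homogeneous linear system for the $E_n$ of the same kind as (4.1). They vanish at $\sigma=s$, so they vanish identically. ∎

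**Proof of Proposition 2.**

*Step 1: construction of the data.* Let $\Phi(s)$ solve (4.1) componentwise, with $c=0$ and $g=\phi|_{\sigma=s}$. Put
$$V(\sigma,s)=\mathcal P(\psi,\Phi(s)),\qquad a(s)=\Phi(s)|_{\sigma=0}.$$
Then $\Phi(\sigma)=\phi$ and $\Phi_\sigma=\phi V$. By Lemmas 2 and 3, $V$ is a potential and $a(s)$ consists of eigenfunctions of $L^0$. Define $b$ by the Volterra equation
$$\psi=b(\sigma)+\int_0^\sigma\theta(V(\sigma,r))\,b(r)\,dr ,\tag{4.2}$$
and put $G=1+\Phi\bullet\partial^{-1}b$. Below, $(1+V)A$ stands for $A(\sigma)+V(\sigma,\cdot)\bullet A$. As in (3.5), formula (2.3) gives
$$\partial^{-1}\psi G=(1+V)\partial^{-1}b .\tag{4.3}$$
Thus $G_\sigma=MG$ and $G|_{\sigma=0}=1$. Consequently $G^{-1}LG$ is independent of $\sigma$, and $L=GL^0G^{-1}$.

*Step 2: the equations for $b$.* Fix $n$ and abbreviate as before. By (2.7), $M_t-B_\sigma=[B,M]$. So the operator $H=G_t-BG+GB^0$ satisfies $H_\sigma=MH$. It vanishes at $\sigma=0$, hence everywhere.

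Now differentiate (4.3) in $t$. With $C=(\partial^{-1}\psi B)_+$ we obtain
$$CG=V_t\bullet\partial^{-1}b+(1+V)\,\partial^{-1}(b_t+bB^0).\tag{4.4}$$
Since $C(\Phi)=V_t$, the negative part of (4.4) reads
$$(1+V)\,\partial^{-1}\big(b_t+B^{0*}(b)\big)=0 .$$
Its leading coefficient is a homogeneous Volterra equation for $\theta^{-1}(b_t+B^{0*}(b))$. Therefore $b_t=-B^{0*}(b)$.

*Step 3: the integral equations.* Let $\Omega(s,s')=\mathcal P(b(s),a(s'))$, formed with $L^0$. Fix $s$ and put
$$F=a(s)+\Phi\bullet\Omega(\cdot,s),\qquad W=(1+V)\Omega(\cdot,s).$$
Then $F_\sigma=\phi W$. The product rule and (4.2) give $\partial(W)=\psi F$. Applying the nonnegative part of (4.4) to $a(s)$ and using (2.4), we find
$$C(F)-V_t\bullet\Omega(\cdot,s)=(1+V)\Omega_t(\cdot,s).$$
This says that $W_{t_n}=J_n(\psi,F)$. Also, $W$ vanishes at the origin. Inserting these three facts into the definition of $\mathcal P$ gives $\mathcal P(\psi,F)=W$.

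So $F$ and $\Phi(s)$ solve the same equation (4.1), and they agree at $\sigma=0$. They therefore coincide, and
$$\Phi=a+\Phi\bullet\Omega,\qquad V(\sigma,\cdot)=\Omega(\sigma,\cdot)+V(\sigma,\cdot)\bullet\Omega .\tag{4.5}$$

*Step 4: the determinant has no zeros.* In the smooth class, fix $(x,t)$. The function $D$ is continuous in $\sigma$ and equals $1$ at $\sigma=0$. As long as $D\ne0$, (4.5) gives $V(\sigma,s)=\rho(\sigma,s)$. By (3.7),
$$D=\exp\Big(-\int_0^\sigma\operatorname{tr}V(r,r)\,dr\Big).$$
Since $V$ is continuous on $[0,T]^2$, $D$ cannot have a first zero.

In both classes, (4.5) and (4.2) now show that $\Phi$ is the solution of (3.1) and that $\psi=\Psi(\sigma)$. This proves (3.2).

*Step 5: uniqueness.* Suppose that $a,b$ produce the given solution. As $\Omega$ vanishes at the origin, so does $\rho$. Proposition 1 and Lemma 2 give $\rho(\sigma,s)=\mathcal P(\psi,\Phi(s))$. By (3.3), $\Phi(s)$ is the function constructed in Step 1. This determines $a$, and then (4.2) determines $b$. ∎

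**Corollary 1.** *Formula (3.2), with $\Omega=\mathcal P(b,a)$ and $t_k=\sigma=\tau$, is a bijection from the set of triples*
$$L^0|_{t=0},\qquad a|_{t=0}\in R[[s]]^N,\qquad b|_{t=0}\in R[[s]]^N$$
*onto the set of all formal solutions of the q-KPHSCS. The triple is subject to no constraint.*

**Proof.** The flows (2.5a) commute, so arbitrary initial values extend uniquely to formal $L^0,a,b$. Now apply Lemma 1 and Propositions 1 and 2. ∎

## 5. The gauge transformation and the general solution of the q-mKPHSCS

A *gauge pair* for a solution of the split q-KP system consists of an invertible eigenfunction $f$ and a potential $\omega$ of $(\psi,f)$ such that $f_\sigma=\phi\,\omega$. It is *normalized* if $f\equiv1$ at $t=0$, $\sigma=0$. The gauge transformation of [8] is
$$\widetilde L=f^{-1}Lf,\qquad \widetilde\phi=f^{-1}\phi,\qquad \widetilde\psi=-\theta(\omega).\tag{5.1}$$
The first assertion below is, for $u=1$, essentially Proposition 4 of [8].

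**Proposition 3.** *Formula (5.1) gives a solution of the split q-mKP system. Every smooth or formal solution of that system arises from exactly one solution of the split q-KP system and one normalized gauge pair.*

**Proof.** Let $f$ be any invertible function. Then (5.1) and $\partial(\omega)=\psi f$ determine $(L,\phi,\psi,\omega)$ and $(\widetilde L,\widetilde\phi,\widetilde\psi)$ from each other. Let $p_n$ and $-p$ be the coefficients of $\partial^0$ in $\widetilde L^n$ and $\widetilde M$. Since $\partial^*(\widetilde\psi)=\psi f$, we have
$$p=\widetilde\phi\,\omega,\qquad f^{-1}B_nf=\widetilde B_n+p_n,\qquad f^{-1}Mf=\widetilde M+p .$$
The equations required of $f$ are therefore
$$f_{t_n}=p_nf,\qquad f_\sigma=pf .\tag{5.2}$$
When they hold, conjugation by $f$ takes $\partial_{t_n}-B_n$ to $\partial_{t_n}-\widetilde B_n$ and $\partial_\sigma-M$ to $\partial_\sigma-\widetilde M$. So the equations for $L,\phi$ are equivalent to those for $\widetilde L,\widetilde\phi$.

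Next let $P=\widetilde B_n\partial^{-1}$. Comparing the coefficients of $\partial^0$ in $\partial^{-1}\psi B_nf=\partial^{-1}\psi f(P\partial+p_n)$ gives
$$\theta(J_n(\psi,f))=P^*(\psi f)=(\partial\widetilde B_n\partial^{-1})^*(\widetilde\psi).$$
Thus the equation for $\widetilde\psi$ is equivalent to $\omega_{t_n}=J_n(\psi,f)$. Applying $\partial$ to the latter and using (2.2) gives $\psi_{t_n}=-B_n^*(\psi)$.

It remains to solve (5.2) for a given q-mKP solution. Put $K_n=(\widetilde L^n)_{\le0}$. The Lax equations and the modified form of (2.7) give
$$K_{n,t_m}-K_{m,t_n}=[K_n,K_m],\qquad K_{n,\sigma}+\widetilde M_{t_n}=[\widetilde M,K_n].$$
A commutator of operators of order $\le0$ has order $\le-1$. Hence the form $\sum p_n\,dt_n+p\,d\sigma$ is closed. The exponential of its integral from $t=0$, $\sigma=0$ is the unique normalized solution of (5.2). ∎

On $X=\mathbb R$, (5.1) gives $\widetilde u=u$ at $x=0$. Surjectivity would therefore fail if $u=1$ were imposed.

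Now add to the data of Section 3 an invertible eigenfunction $f^0$ of $L^0$ and a potential $\omega^0(s)$ of $(b(s),f^0)$. Put
$$\widehat\Omega(s,s')=\Omega(s,s')-\frac{\omega^0(s)\,a(s')}{f^0},\qquad \widehat D=\det(1-\widehat\Omega).$$
The formula for the determinant of a rank-one perturbation gives
$$f:=f^0+\Phi\bullet\omega^0=f^0\,\widehat D/D .$$

**Proposition 4.** *If $D\widehat D$ has no zeros, then*
$$\widetilde L=f^{-1}GL^0G^{-1}f,\qquad \widetilde\phi=\frac{\Phi(\sigma)}{f},\qquad \widetilde\psi=-\theta\big(\omega^0(\sigma)+\rho(\sigma,\cdot)\bullet\omega^0\big)\tag{5.3}$$
*solve the split q-mKP system. Every smooth or formal solution of that system has this form for exactly one set of data with $\Omega=\mathcal P(b,a)$ and $f^0|_{t=0}=1$.*

*In particular, setting $t_k=\sigma=\tau$ gives a bijection from the set of arbitrary triples*
$$L^0|_{t=0},\qquad a|_{t=0}\in R[[s]]^N,\qquad \omega^0|_{t=0}\in R[[s]]^N$$
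*onto the set of all formal solutions of the q-mKPHSCS.*

**Proof.** Apply Proposition 1, with $N+1$ components, to
$$(a,\ f^0),\qquad \begin{pmatrix}b\\0\end{pmatrix},\qquad \begin{pmatrix}\Omega(s,s')&\omega^0(s)\\0&0\end{pmatrix}.$$
The determinant and the operator $G$ are unchanged. The extra component of $\Phi$ is $f$. The resolvent has zero last row, and its upper right block is $(1+\rho)\omega^0$. Let $\omega$ be this block at $s=\sigma$. Proposition 1, including (3.3), says that $(f,\omega)$ is a gauge pair. So (5.3) is a solution by Proposition 3.

Conversely, lift a given solution by Proposition 3 to $(L,\phi,\psi,f,\omega)$, and obtain $L^0,a,b$ from Proposition 2. Let $c(\sigma)$ be the value of $\omega$ at the origin. Since $\rho$ vanishes there, the only possible choice of the remaining data is
$$f^0=f|_{\sigma=0},\qquad \omega^0(s)=\mathcal P(b(s),f^0)+c(s).$$
With this choice, $f$ and $f^0+\Phi\bullet\omega^0$ both solve (4.1) with the same $c$ and the same value at $\sigma=0$. They are equal by Lemma 3, and so are the corresponding potentials. In particular, $\widehat D=Df/f^0$ has no zeros.

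The last statement follows as in Corollary 1, with $b|_{t=0}=\partial(\omega^0|_{t=0})$. ∎

## 6. Solutions of the q-KPHSCS and the q-mKPHSCS

Proposition 1 and the first assertions of Propositions 3 and 4 do not use the base point. They therefore hold on the half-line $x>0$ as well. In this section $x>0$, $q>1$, $N=1$, $L^0=\partial$ and $f^0=1$. For $z>0$ put
$$E(z)=e_q(zx)\exp\sum_nt_nz^n,\qquad e_q(x)=\prod_{j\ge1}\big(1+(q-1)q^{-j}x\big).$$
Then $E(z)>0$, $\partial(E(z))=zE(z)$ and $\partial^*\big(1/\theta(E(z))\big)=z/\theta(E(z))$. Using these relations and (2.2), we obtain the admissible data
$$a(s)=-\kappa(s)E(\lambda(s)),\qquad b(s)=\frac1{\theta(E(\mu(s)))},$$
$$\Omega(s,s')=\frac{a(s')}{(\lambda(s')-\mu(s))E(\mu(s))},\qquad \omega^0(s)=-\frac1{\mu(s)E(\mu(s))}.\tag{6.1}$$
For these data $\widehat\Omega(s,s')=\Omega(s,s')\,\lambda(s')/\mu(s)$.

**Example 1** (a continuum of solitons generated by one source). Let $\kappa,\lambda,\mu$ be smooth and positive. Assume that $\lambda$ is strictly increasing, $\mu$ is strictly decreasing and $\lambda(0)>\mu(0)$. Write $\lambda_i=\lambda(s_i)$, and similarly for $\mu$ and $\kappa$. The Fredholm series and Cauchy's determinant give
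$$D=\sum_{m\ge0}\frac1{m!}\int_{[0,\sigma]^m}\prod_{i=1}^m\frac{\kappa_iE(\lambda_i)}{(\lambda_i-\mu_i)E(\mu_i)}\prod_{i<j}\frac{(\lambda_j-\lambda_i)(\mu_i-\mu_j)}{(\lambda_i-\mu_j)(\lambda_j-\mu_i)}\,d^ms .$$
The series for $\widehat D$ has the extra factor $\prod_i\lambda_i/\mu_i$. All terms are nonnegative, so $D,\widehat D\ge1$. Thus (3.2) and (5.3) are smooth for all $x>0$, all real $t$ and $0\le\sigma\le T$.

These solutions lie outside the finite constructions. A split solution determines $G$ through $G_\sigma=MG$ and $G|_{\sigma=0}=1$. For a Wronskian solution, $G-1$ is a finite sum $\sum_{j=1}^mg_j\partial^{-1}h_j$, by Remark 2. By (2.3), the same is true for a finite binary Darboux transformation of a $\sigma$-independent operator.

Suppose that $G-1$ were such a sum here, at some $t$ and some $\sigma>0$. Fix $x_0>0$. Choose a difference operator $P\ne0$ with constant coefficients such that $P(g_j)(x_0)=0$ for all $j$. Since $\partial^{-1}b=E(\mu)^{-1}(\partial-\mu)^{-1}$, all coefficients of
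$$(PG)_-=\sum_{i\ge0}\Big(\int_0^\sigma\frac{P(\Phi(s))}{E(\mu(s))}\,\mu(s)^i\,ds\Big)\partial^{-i-1}$$
vanish at $x_0$. As $\mu$ is injective, the Weierstrass approximation theorem gives $P(\Phi(s))(x_0)=0$ on $[0,\sigma]$. By (2.4),
$$(PG)_+(a(s))=P(\Phi(s))-P(\Phi)\bullet\Omega(\cdot,s),$$
which then vanishes at $x_0$ for all $s\in[0,\sigma]$. But this quantity is $a(s)$ times a nonzero polynomial in $\lambda(s)$, a contradiction.

**Example 2** (solutions with no classical limit). Take $\mathcal T=\{2,3\}$, $k=3$ and constants $\lambda>\mu>0$. A function with $\theta(\kappa)=\kappa$ commutes with $\partial$, so in (6.1) we may take
$$\kappa=\exp\sin\frac{2\pi\ln x}{\ln q}.$$
Put $t_3=\sigma=\tau\ge0$ and $Z=\dfrac{\tau\kappa E(\lambda)}{(\lambda-\mu)E(\mu)}$. Then $D=1+Z$, $\widehat D=1+\lambda Z/\mu$, and
$$u_1=\frac{(\lambda-\mu)^2Z}{(1+Z)^2},\qquad \widetilde u_0=\frac{(\lambda-\mu)^2Z}{(1+Z)(\mu+\lambda Z)},$$
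$$\phi=-\frac{\kappa E(\lambda)}{1+Z},\qquad \psi=\theta\Big(\frac1{E(\mu)(1+Z)}\Big).$$
The fields $u_1$ and $\widetilde u_0$ are smooth and bounded uniformly in $q$.

As $q\downarrow1$, the ratio $Z/\kappa$ converges locally uniformly to a function $Z_1$, which is positive for $\tau>0$. For $x\neq1$, however, $\kappa$ runs through $[e^{-1},e]$ infinitely often. Hence neither $u_1$ nor $\widetilde u_0$ has a limit at any point with $x\ne1$ and $\tau>0$.

Weak limits do not give a classical KP solution either. We have $u_0=(\lambda-\mu)(\theta-1)\big(Z/(1+Z)\big)\to0$. The fields $u_1$ and $\psi$ converge weakly to averages $\langle u_1\rangle$ and $\langle\psi\rangle$ of classical solutions, taken over the constants $\kappa=e^{\sin2\pi\eta}$, $0\le\eta\le1$. Each of these solutions satisfies
$$-\psi_{t_2}=\psi_{xx}+2u_1\psi .$$
The averages satisfy this equation only if $\langle u_1\psi\rangle=\langle u_1\rangle\langle\psi\rangle$. But
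$$\langle u_1\psi\rangle-\langle u_1\rangle\langle\psi\rangle=-(\lambda-\mu)^2e^{-\mu x-\mu^2t_2-\mu^3\tau}\Big[\big(\langle\kappa^2\rangle-\langle\kappa\rangle^2\big)Z_1^2+O(Z_1^3)\Big],$$
which is nonzero for small $Z_1>0$. This answers the question at the end of [8] affirmatively.

By contrast, take $R=\mathbb C[[x]]$ and free data independent of $q$ in Corollary 1 or Proposition 4. Each Taylor coefficient of the solution is then rational in $q$. Its denominator is a product of powers of $q$ and of q-numbers $1+q+\dots+q^{m-1}$. Such solutions converge coefficientwise to the classical solution with the same data.

## 7. Conclusions

The q-KP and q-mKP hierarchies with $N$ self-consistent sources have been reduced to the source-free hierarchy, its linear problems and a linear integral equation. The resulting formulas (3.2) and (5.3) give every formal solution, and every smooth solution of the split systems, exactly once. The classical hierarchies are included as the case $q=1$. The Wronskian solutions of [8] come from kernels of finite rank, and Example 1 shows that these do not suffice even for one source.

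Two limits of the result should be stated. If a smooth solution of (2.5) or (2.6) has no smooth extension to the split system, only its Taylor series in the times is covered. Also, completeness is proved for the Lax form of the hierarchies. We have not proved that every solution of a single zero-curvature equation comes from a Lax operator. It would be of interest to identify the data that correspond to the reductions studied in [7].
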